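\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}

\begin{document}
\title{{\bf Degree thresholds for uniquely \\ \boldmath$k$-colorable hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \setlength{\parindent}{0em}
  \setlength{\parskip}{1.5ex}

  A hypergraph is {\em uniquely $k$-colorable} if there is exactly one partition of its vertices into at most $k$ classes
  such that no edge meets a class twice. For all $k \geq r > i \geq 1$ we determine the smallest constant $\Phi_{k,r,i}$ such that
  minimum positive $i$-degree above $\Phi_{k,r,i} \cdot n^{r-i}$ forces a $k$-colorable $r$-uniform hypergraph on $n$ vertices,
  none of them isolated, to be uniquely $k$-colorable. This settles all cases left open by {\sc Liu}, {\sc Ma}, {\sc Wang}, and {\sc Zhu},
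  and for $i=1$ it extends the minimum degree theorem of {\sc Bollob\'as} to hypergraphs.
  The proof compresses the intersection matrix of two colorings to a $2 \times 2$-block and a diagonal.
\end{abstract}

\section{Introduction}

An {\em $r$-graph} $H$ consists of a finite set $V(H)$ of vertices and a family of $r$-subsets of $V(H)$, its edges.
By a {\em $k$-coloring} of $H$ we mean a partition of $V(H)$ into at most $k$ classes, none of which contains two vertices of the same edge.
$H$ is {\em $k$-colorable}, {\em uniquely $k$-colorable}, or {\em ambiguously $k$-colorable} if the number of its $k$-colorings
is at least one, exactly one, or at least two, respectively.
The {\em degree} of a set of vertices is the number of edges containing it, and the {\em minimum positive $i$-degree} $\delta_i^+(H)$
is the smallest nonzero degree of an $i$-set (see \cite{BaloghLemonsPalmer2021} for $i=r-1$).
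If $H$ has no isolated vertices, then $\delta_1^+(H)$ is its ordinary minimum degree.

In 1978, {\sc Bollob\'as} \cite{Bollobas1978} proved that a $k$-colorable graph on $n$ vertices with minimum degree larger than
$\frac{3k-5}{3k-2} \cdot n$ is uniquely $k$-colorable, and that the constant is best possible.
{\sc Liu}, {\sc Ma}, {\sc Wang}, and {\sc Zhu} \cite{LiuMaWangZhu2024} took up the corresponding problem for hypergraphs.
For $k \geq r > i \geq 1$, they defined $\Phi_{k,r,i}$ as the smallest real number such that every $k$-colorable $r$-graph $H$
on $n \geq k$ vertices, without isolated vertices and with $\delta_i^+(H) > \Phi_{k,r,i} \cdot n^{r-i}$, is uniquely $k$-colorable.
Their main result is
\begin{equation} \label{ECodegree}
  \Phi_{k,r,r-1}=\max\left\{\frac{k-r+1}{k+2},\,\frac{3k-3r+1}{3k-2}\right\}.
\end{equation}
Combining (\ref{ECodegree}) with a theorem of {\sc Frankl}, {\sc F\"uredi}, and {\sc Kalai} \cite{FranklFurediKalai1988},
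they obtained an upper bound for every $i$, and showed that it is sharp if $i \geq (3k-2)/4$.
These results leave $\Phi_{k,r,i}$ open whenever $i \leq r-2$ and $i<(3k-2)/4$.
In particular, they do not give the minimum degree threshold $\Phi_{k,r,1}$ for any $k \geq r \geq 3$.
Here we determine $\Phi_{k,r,i}$ in all cases.

Our starting point is the method by which {\sc Kriesell} \cite{Kriesell2015} characterized the maximal ambiguously $k$-colorable graphs.
Two colorings $\{A_1,\dots,A_k\}$ and $\{B_1,\dots,B_k\}$ are recorded in the matrix $A$ with entries $A(p,q)=|A_p \cap B_q|$.
The graph is then contained in a graph $G(A)$, which has $A(p,q)$ vertices at position $(p,q)$, and in which two vertices are adjacent
if their positions share neither a row nor a column. In this way, extremal questions on ambiguous colorability become questions on matrices.

For an $r$-graph, the same encoding turns edges into matchings of the bipartite graph of rows and columns,
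and degrees are bounded by coefficients of matching polynomials.
The main new step (Lemma \ref{LCompression}) shows that, for the purpose of bounding these coefficients, every matrix
which stems from two distinct colorings can be replaced by one of the form
\begin{equation} \label{EMatrix}
  \begin{pmatrix} v & u \\ u & v \end{pmatrix} \oplus y \cdot I_{k-2}.
\end{equation}
The examples in \cite{LiuMaWangZhu2024} correspond to $u=v$. It turns out that $u=0$ and $0<u<v$ are needed, too.
The shapes with $u=0$ and $u=v$ are the counterparts of the {\em special} and the {\em mininormal} matrices
in the {\sc Tur\'an} type theorem of \cite{Kriesell2015}.

To state the result, we fix for the entire paper the abbreviations
\[ \ell:=r-i, \qquad m:=k-i, \qquad a:=k-r, \qquad c:=r-i-1. \]
A pair $(u,v)$ of real numbers is {\em feasible} if $0 \leq u \leq v \leq 1$ and
\[ \Gamma(u,v):=a \cdot (u+2v-1)+c \cdot (u^2+v^2-u) \geq 0. \]
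As $\Phi_{2,2,1}=1/4$ by the theorem of {\sc Bollob\'as}, we may suppose that $k \geq 3$.

\begin{theorem}
  \label{TMain}
  Let $k \geq r > i \geq 1$ and $k \geq 3$. Then
  \begin{equation} \label{EMain}
    \Phi_{k,r,i}=\frac{1}{\ell}\binom{m-1}{\ell-1} \cdot \max_{(u,v) \text{ \rm feasible}} \; \frac{a+\ell u}{(k-2+2u+2v)^\ell}.
  \end{equation}
\end{theorem}

The maximum is attained at one of at most eight explicitly described points, and $\Phi_{k,r,i}$ is an algebraic number of degree at most $4$.
For example,
\[ \Phi_{k,k,1}=\frac{1}{2k^{k-1}} \qquad \mbox{and} \qquad \Phi_{4,3,1}=\frac{\sqrt{3}}{12}. \]
So a $k$-partite $k$-graph is uniquely $k$-colorable once its minimum degree exceeds half of $(n/k)^{k-1}$,
and, in contrast to (\ref{ECodegree}), the threshold can be irrational.

Let $\Psi$ denote the right hand side of (\ref{EMain}).
In Section \ref{SSufficiency} we show that $\delta_i^+(H)>\Psi n^\ell$ is sufficient for unique $k$-colorability,
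and in Section \ref{SNecessity} that no smaller constant will do.
The proofs do not use (\ref{ECodegree}).
Section \ref{SValues} is devoted to closed formulas (Theorem \ref{TValues}); there we find that, for large $k$,
the optimal matrix changes its shape at $r=5i+1$. Some problems are collected in Section \ref{SOpen}.

\section{Sufficiency}
\label{SSufficiency}

All matrices have nonnegative real entries. A {\em cell} of a matrix $A$ is a position with a positive entry,
a {\em line} is a row or a column, and a line is {\em split} if it contains at least two cells.
The {\em weight} of a set of positions is the sum of its entries, and $|A|$ denotes the sum of all entries of $A$.
For a cell $e$, let $A-e$ be obtained from $A$ by deleting the row and the column of $e$.
A {\em matching} is a set of cells no two of which are in the same line. We set
\[ M_A(t):=\sum_{F \text{ matching}} t^{|F|} \prod_{e \in F} A(e), \]
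where the empty matching contributes $1$. The coefficient of $t^j$ in a polynomial $P$ is denoted by $[t^j]P$,
and $P \preceq Q$ means that $[t^j]P \leq [t^j]Q$ for all $j$.
For the $2 \times 2$-block in (\ref{EMatrix}) we get the polynomial
\[ P_{u,v}(t):=1+2(u+v)t+(u^2+v^2)t^2. \]

We need two classic facts. The first one is that elementary symmetric polynomials are {\sc Schur}-concave
(see \cite[Section 3.F]{MarshallOlkinArnold2011}): If a nonnegative vector $(x_1,\dots,x_s)$ majorizes $(x'_1,\dots,x'_s)$, then
$\prod_j (1+x_jt) \preceq \prod_j (1+x'_jt)$. In particular,
\begin{equation} \label{EMean}
  \prod_{j=1}^s (1+x_jt) \preceq (1+zt)^s \qquad \mbox{if } x_1,\dots,x_s \geq 0 \mbox{ and } \sum_{j=1}^s x_j \leq sz.
\end{equation}
The second one is due to {\sc Heilmann} and {\sc Lieb} \cite{HeilmannLieb1972}. Consider a graph on $\nu$ vertices with nonnegative edge weights,
and let $\mu_j$ be the sum, over all sets of $j$ disjoint edges, of the products of their weights.
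Then all zeros of $\sum_j (-1)^j \mu_j x^{\nu-2j}$ are real, and they are weakly interlaced by the zeros of the corresponding polynomial
of the graph with any one vertex deleted.

\begin{lemma}
  \label{LLine}
  Let $N$ be an $s \times s$-matrix and $u \geq 0$. Suppose that every line of $N$ has weight at least $u$,
  and that some line has no entry larger than $u$. Set $z:=(|N|-u)/(s-1)$ if $s \geq 2$, and $z:=u$ if $s=1$.
  Then $z \geq u$, $|N|=u+(s-1)z$, and
  \begin{itemize}
    \item[\rm (i)] $M_{N'} \preceq (1+zt)^{s-1}$ whenever $N'$ arises from $N$ by deleting at least one line,
    \item[\rm (ii)] $M_N \preceq (1+ut)(1+zt)^{s-1}$.
  \end{itemize}
\end{lemma}

{\bf Proof.}
For $s=1$ the only entry of $N$ is $u$, and everything is clear. Let $s \geq 2$. From $|N| \geq su$ we get $z \geq u$.
If we delete a row, then the weights $x_1,\dots,x_{s-1}$ of the other rows add up to at most $|N|-u=(s-1)z$.
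A matching has at most one cell in each row, so $M_{N'} \preceq \prod_j(1+x_jt)$, and (\ref{EMean}) applies.
The same argument works for columns, and further deletions do not increase any coefficient. This proves (i).

For (ii), let $N'$ arise by deleting a line without entries larger than $u$.
We apply the theorem of {\sc Heilmann} and {\sc Lieb} to the bipartite graph whose vertices are the lines of $N$ and whose edges are the cells.
The two polynomials in question are $x^{2s}M_N(-x^{-2})$ and $x^{2s-1}M_{N'}(-x^{-2})$. Squaring their zeros, we find
\[ M_N=\prod_{j=1}^s(1+\lambda_jt), \qquad M_{N'}=\prod_{j=1}^{s-1}(1+\lambda'_jt), \]
where $\lambda_1 \geq \lambda'_1 \geq \lambda_2 \geq \dots \geq \lambda'_{s-1} \geq \lambda_s \geq 0$.
A matching of $N'$ with $s-1$ cells can be completed to one of $N$ with $s$ cells in at most one way, and the added entry is at most $u$.
Therefore,
\[ \lambda_1 \cdots \lambda_s=[t^s]M_N \leq u \cdot [t^{s-1}]M_{N'} \leq u \cdot \lambda_1 \cdots \lambda_{s-1}, \]
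which implies $\lambda_s \leq u$. Since $\lambda_1+\dots+\lambda_s=|N|$, the mean of $\lambda_1,\dots,\lambda_{s-1}$ is at least $z$,
and so $\lambda_1+\dots+\lambda_j \geq jz$ for all $j \leq s-1$.
Hence $(\lambda_1,\dots,\lambda_s)$ majorizes $(z,\dots,z,u)$, and (ii) follows.
\hspace*{\fill}$\Box$

\medskip

The next lemma carries out the compression.

\begin{lemma}
  \label{LCompression}
  Let $A$ be an $s \times s$-matrix with a split line. Let $b$ be the largest weight of a line, and $b_0$ the largest weight of a split line.
  Then there exist a cell $e$ and numbers $u,v,z$ with
  \[ 0 \leq u \leq z \leq b, \qquad u \leq b_0/2 \leq v, \qquad 2u+2v+(s-2)z=|A| \]
  such that
  \begin{itemize}
    \item[\rm (i)] $|A-e|=|A|-u-2v$, and some line of $A-e$ has no entry larger than $u$,
    \item[\rm (ii)] $M_{A-e} \preceq (1+ut)(1+zt)^{s-2}$,
    \item[\rm (iii)] $[t^\ell]M_A \leq [t^\ell]\,P_{u,v}(t)(1+zt)^{s-2}$.
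  \end{itemize}
\end{lemma}

{\bf Proof.}
After scaling and transposing, we may suppose that $b_0=1$ and that $R$ is a split row of weight $1$.
A line which has a cell in common with a split line is either split itself or contains no further cell. Hence
\begin{equation} \label{ECross}
  \mbox{every line sharing a cell with a split line has weight at most $1$.}
\end{equation}
For a cell $e$ of $R$, let $\beta_e$ be the weight of the column of $e$ outside $R$, so that $A(e)+\beta_e \leq 1$ by (\ref{ECross}).
Let $L_e$ be the smallest weight of a line of $A-e$, and set $u_e:=\min\{L_e,1/2\}$. Clearly,
\begin{equation} \label{EOther}
  u_e \leq \beta_h \qquad \mbox{for any two distinct cells $e,h$ of $R$.}
\end{equation}
We call $e$ {\em good} if $u_e \leq \beta_e$ and some line of $A-e$ has no entry larger than $u_e$.
The second condition holds automatically if $L_e \leq 1/2$.

\medskip

{\bf Claim.} Of any two cells of $R$, at least one is good.

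Let $e,h$ be the two cells, where $\beta_h \leq \beta_e$. By (\ref{EOther}), $u_e \leq \beta_e$.
If $e$ is not good, then $u_e=1/2$, and the column of $h$ has an entry larger than $1/2$ in some row $R' \not= R$.
This column is split, so $R'$ has weight at most $1$ by (\ref{ECross}), and what remains of $R'$ in $A-h$ has weight less than $1/2$.
Thus $u_h=L_h<1/2<\beta_h$, and $h$ is good, as claimed.

\medskip

So we can fix a cell $h$ of $R$ such that all other cells of $R$ are good. Set $\alpha:=A(h)<1$.
For a cell $e \not= h$ of $R$, let $A^e$ be obtained from $A$ by changing $R$ such that it has entry $\alpha$ at $h$,
entry $1-\alpha$ at $e$, and zeros elsewhere. Then $A$ is the convex combination of the matrices $A^e$ with coefficients $A(e)/(1-\alpha)$.
As $[t^\ell]M_A$ is an affine function of the entries of $R$, there is a good cell $e \not= h$ with
\begin{equation} \label{EShift}
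  [t^\ell]M_A \leq [t^\ell]M_{A^e}.
\end{equation}

Set $N:=A-e$, $u:=u_e$, $\beta:=\beta_e$, and $v:=(1-u+\beta)/2$. Since $u \leq \beta$, we have $u \leq 1/2 \leq v$.
Moreover, $|N|=|A|-1-\beta=|A|-u-2v$, which yields (i).
Lemma \ref{LLine} applies to $N$ and $u$. It provides a number $z \geq u$ such that $|N|=u+(s-2)z$ and (ii) holds.
In particular, $2u+2v+(s-2)z=|A|$.

We check that $z \leq b$. If $s=2$ then $z=u \leq 1/2$. If $s \geq 3$ and $u=L_e$, then $z$ is the mean weight of $s-2$ lines of $N$.
In the remaining case, $s \geq 3$ and $\beta \geq u=1/2$. Then the column of $e$ is split, so by (\ref{ECross})
two rows of $A$ have weight at most $1$. It follows that $(s-2)z=|A|-1-\beta-u \leq |A|-2 \leq (s-2)b$.

For (iii), we sort the matchings of $A^e$ by their cells outside $N$.
Those with no such cell and those containing $e$ contribute $(1+(1-\alpha)t)M_N$ together.
Each of the others contains $h$, or a cell in the column of $e$ outside $R$, or both,
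and its remaining cells form a matching of $N$ with one or two lines deleted. Hence, by Lemma \ref{LLine},
\begin{align*}
  M_{A^e} & \preceq \big((1+(1-\alpha)t)(1+ut)+(\alpha+\beta)t+\alpha\beta t^2\big)(1+zt)^{s-2} \\
          & = \big(1+2(u+v)t+(u+\alpha(\beta-u))t^2\big)(1+zt)^{s-2}.
\end{align*}
By (\ref{EOther}), $\alpha \leq 1-\beta_h \leq 1-u$. Using $\beta \geq u$ and the inequality of arithmetic and geometric means, we obtain
\[ u+\alpha(\beta-u) \leq u+(1-u)(\beta-u)=u^2+(1-u)\beta \leq u^2+v^2. \]
Together with (\ref{EShift}), this proves (iii).
\hspace*{\fill}$\Box$

\medskip

For $i \geq 2$, adding edges may decrease $\delta_i^+$, so we have to keep track of the matchings which are actually used.
A {\em $(k,r)$-system} is a pair $(A,{\cal F})$, where $A$ is a nonzero $k \times k$-matrix and ${\cal F}$ is a family of matchings with $r$ cells each,
such that every cell of $A$ lies in some member of ${\cal F}$. The subsets of the members of ${\cal F}$ are called {\em faces}. For a face $S$, let
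\[ d(S):=\sum_{S \subseteq F \in {\cal F}} \; \prod_{e \in F-S} A(e), \]
and let $\delta_i(A,{\cal F})$ be the minimum of $d(S)$ over all faces with $i$ cells. We will compare it to
\[ f(u,y):=[t^\ell]\,(1+ut)(1+yt)^{m-1}, \qquad g(u,v,y):=[t^\ell]\,P_{u,v}(t)(1+yt)^{m-2}, \]
where for $m=1$ we set $g(u,v,y):=f(u,y)$ instead. For $m \geq 2$,
\begin{equation} \label{EDifference}
  g(u,v,y)-f(u,y)=[t^\ell]\,\big((u+2v-y)t+(u^2+v^2-uy)t^2\big)(1+yt)^{m-2}.
\end{equation}
Since $u^2+v^2 \geq 2uv$, it follows for all $m \geq 1$ and $u,v,y \geq 0$ that
\begin{equation} \label{EAutomatic}
  g(u,v,y) \geq f(u,y) \qquad \mbox{if } y \leq 2v.
\end{equation}

The induction step of the following proof passes to links and exchanges light classes for heavy ones.
Both devices are also used in \cite{LiuMaWangZhu2024}.

\begin{lemma}
  \label{LSystem}
  Let $k \geq r>i \geq 1$, let $(A,{\cal F})$ be a $(k,r)$-system such that $A$ has a split line, and let $b$ be the largest weight of a line of $A$.
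  Then there exist $u,v,y$ with
  \[ 0 \leq u \leq v, \qquad u \leq y \leq b, \qquad 2u+2v+(k-2)y \leq |A| \]
  such that $\delta_i(A,{\cal F}) \leq \min\{f(u,y),g(u,v,y)\}$.
\end{lemma}

{\bf Proof.}
We proceed by induction on $i$, and write $\delta:=\delta_i(A,{\cal F})$.
If no line of weight $b$ is split, then there is a cell with entry $b$, and it is the only cell both in its row and in its column.
In that situation we fix such a cell and call it $h$; note that $A-h$ still has a split line.

\medskip

{\bf Case 1.} $i=1$, and some line of weight $b$ is split.

Take $e,u,v,z$ from Lemma \ref{LCompression}, where $b_0=b$ and $s=k=m+1$, and set $y:=z$.
Then $\delta \leq d(\{e\}) \leq [t^\ell]M_{A-e} \leq f(u,y)$. As $y \leq b \leq 2v$, we are done by (\ref{EAutomatic}).

\medskip

{\bf Case 2.} $i=1$, and no line of weight $b$ is split.

We apply Lemma \ref{LCompression} to $A':=A-h$, whose size is $k-1=m \geq 2$, and get $e,u,v,z$ with $z \leq b$.
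Set $y:=(b+(m-2)z)/(m-1)$. Then $u \leq z \leq y \leq b$ and $2u+2v+(k-2)y=|A'|+b=|A|$.
By part (iii) of that lemma,
\[ \delta \leq d(\{h\}) \leq [t^\ell]M_{A'} \leq g(u,v,z) \leq g(u,v,y). \]
By part (ii) and (\ref{EMean}),
\[ M_{A-e}=(1+bt)M_{A'-e} \preceq (1+ut)(1+bt)(1+zt)^{m-2} \preceq (1+ut)(1+yt)^{m-1}, \]
so that $\delta \leq d(\{e\}) \leq f(u,y)$.

\medskip

{\bf Case 3.} $i \geq 2$.

For a cell $e$, let ${\cal F}_e:=\{F-\{e\}:\, e \in F \in {\cal F}\}$, and let $A_e$ be obtained from $A-e$ by replacing with $0$
the entries of all cells which lie in no member of ${\cal F}_e$.
Then $(A_e,{\cal F}_e)$ is a $(k-1,r-1)$-system, and $\delta_{i-1}(A_e,{\cal F}_e) \geq \delta$.

\medskip

{\bf Claim.} There exist a cell $e$ and a number $x \in [0,b/2]$ such that $|A_e| \leq |A|-b-x$, and such that
$A_e$ has a split line or a line without entries larger than $x$.

If some line of weight $b$ is split, then this follows from Lemma \ref{LCompression} (i) with $x:=u$, since $2v \geq b$.
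Otherwise, let $x:=0$. If $A_h=A-h$, then $e:=h$ will do. If $A_h \not= A-h$, then there is a cell $e$ of $A-h$ such that $\{e,h\}$ is not a face.
Now the row of $h$ is a zero row of $A_e$, and $|A_e| \leq |A|-b$. So the claim holds.

\medskip

Suppose that $A_e$ has a split line. Passing from $(k,r,i)$ to $(k-1,r-1,i-1)$ changes neither $m$ nor $\ell$, and hence neither $f$ nor $g$.
By induction, we find $u,v,y$ with $0 \leq u \leq v$, $u \leq y \leq b$, $\delta \leq \min\{f(u,y),g(u,v,y)\}$, and
$2u+2v+(k-3)y \leq |A_e| \leq |A|-b$. Adding $y \leq b$ to the last inequality, we are done.

Hence we may suppose that the cells of $A_e$ form a matching. Number the rows of $A_e$ such that their weights are
$z_1 \geq \dots \geq z_{k-1}$. The columns have the same weights in some order, so $z_{k-1} \leq x$ by the claim. Set
\[ u:=z_{k-1}, \qquad v:=b/2, \qquad y:=(z_1+\dots+z_{k-2})/(k-2). \]
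Then $u \leq v$, $u \leq y \leq b=2v$, and $2u+2v+(k-2)y=u+b+|A_e| \leq |A|$.
By (\ref{EAutomatic}), it remains to show that $\delta \leq f(u,y)$.

The members of ${\cal F}_e$ have $r-1 \geq i$ cells, so $(A_e,{\cal F}_e)$ has a face with $i-1$ cells which avoids row $k-1$.
Let $T$ be such a face of largest weight, and let $J$ be the set of the $m-1$ indices $j \leq k-2$ such that $T$ avoids row $j$.
For $j \in J$, let $z'_j:=z_j$ if row $j$ has a cell which forms a face together with $T$, and let $z'_j:=0$ otherwise.
In the first case, we may exchange this cell for any cell of $T$ and get a face again.
By the choice of $T$, no $z'_j$ is thus larger than any entry of $T$. Since the $k-2$ numbers formed by the $z'_j$ and the entries of $T$
have mean at most $y$, it follows that $\sum_{j \in J} z'_j \leq (m-1)y$. By (\ref{EMean}),
\[ \delta \leq d(T \cup \{e\}) \leq [t^\ell]\,(1+ut)\prod_{j \in J}(1+z'_jt) \leq f(u,y). \]
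This completes Case 3.
\hspace*{\fill}$\Box$

\medskip

Now let $k \geq 3$, and let $H$ be an ambiguously $k$-colorable $r$-graph on $n$ vertices without isolated vertices.
We prove that $\delta_i^+(H) \leq \Psi n^\ell$.

List the classes of two distinct $k$-colorings as $A_1,\dots,A_k$ and $B_1,\dots,B_k$, filling up with empty sets if necessary,
and define $A(p,q):=|A_p \cap B_q|$ as in \cite{Kriesell2015}. Then $|A|=n$, and $A$ has a split line because the colorings are distinct.
The vertices of an edge of $H$ occupy a matching with $r$ cells. Let ${\cal F}$ be the family of all these matchings.
As no vertex is isolated, $(A,{\cal F})$ is a $(k,r)$-system.
Every face $S$ with $i$ cells is occupied by an $i$-subset of an edge, and the degree of this subset is positive and at most $d(S)$.
So Lemma \ref{LSystem} yields $u,v,y$ with $0 \leq u \leq \min\{v,y\}$ such that
\begin{equation} \label{ETriple}
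  2u+2v+(k-2)y \leq n \quad \mbox{and} \quad 0<\delta_i^+(H) \leq \min\{f(u,y),g(u,v,y)\}.
\end{equation}

We may suppose that $g \geq f$ at this triple. Indeed, if $g<f$ then $m \geq 2$, and we move the triple continuously as follows,
keeping $2u+2v+(k-2)y$ fixed and stopping as soon as $g=f$.
First we decrease $u$ and increase $v$ at the same rate. This does not decrease $u^2+v^2$, and hence does not decrease $g$.
If we arrive at $u=0$ with $g<f$, then $2v<y$ by (\ref{EAutomatic}). Now we increase $v$ at rate $1$ and decrease $y$ at rate $2/(k-2)$.
Here $g$ is the $\ell$-th elementary symmetric polynomial of the $m$ numbers $v,v,y,\dots,y$.
Its partial derivative with respect to a smaller argument is at least that with respect to a larger one, and $m-2 \leq k-2$,
so again $g$ does not decrease. By (\ref{EAutomatic}), we stop when $2v=y$ at the latest. The final triple still satisfies (\ref{ETriple})
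and $0 \leq u \leq \min\{v,y\}$.

Since $f(0,0)=0$, we have $y>0$. From the definition of $f$ and, for $m \geq 2$, from (\ref{EDifference}), we get the identities
\begin{equation} \label{ENormal}
  f(u,1)=\binom{m-1}{\ell-1}\frac{a+\ell u}{\ell}, \qquad g(u,v,1)-f(u,1)=\binom{m-1}{\ell-1}\frac{\Gamma(u,v)}{m-1}.
\end{equation}
For $m=1$, $\Gamma$ vanishes identically. As $f$ and $g$ are homogeneous of degree $\ell$, we find $\Gamma(u/y,v/y) \geq 0$ in either case.
Moreover, $\Gamma(u/y,1) \geq 0$, so $(u',v'):=(u/y,\min\{v/y,1\})$ is feasible. Finally,
\[ \delta_i^+(H) \leq y^\ell f(u',1) \leq \frac{f(u',1)}{(k-2+2u'+2v')^\ell} \cdot n^\ell \leq \Psi n^\ell. \]
Therefore, $\Phi_{k,r,i} \leq \Psi$.

\section{Necessity}
\label{SNecessity}

Let $(u,v)$ be feasible. For a large integer $y$, consider the $k \times k$-matrix
\[ A:=\begin{pmatrix} \lfloor vy \rfloor+1 & \lfloor uy \rfloor+1 \\ \lfloor uy \rfloor+1 & \lfloor vy \rfloor+1 \end{pmatrix} \oplus y \cdot I_{k-2}, \]
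and let $H$ be the $r$-graph whose edges are the $r$-cliques of $G(A)$.
It has $n=(k-2+2u+2v)y+O(1)$ vertices. None of them is isolated, since every cell lies in a matching with $k$ cells.
The rows and the columns of $A$ define two distinct $k$-colorings of $H$.

An $i$-set of positive degree occupies a matching $S$. Its degree is $[t^\ell]M_{A'}$, where $A'$ arises from $A$ by deleting all lines which meet $S$.
Up to an error of order $y^{\ell-1}$, this is
\begin{itemize}
  \item $g(u,v,1) \cdot y^\ell$ if $S$ has no cell in the $2 \times 2$-block, which requires $m \geq 2$,
  \item $f(u,1) \cdot y^\ell$ or $f(v,1) \cdot y^\ell$ if $S$ has one cell in the block, and
  \item $f(1,1) \cdot y^\ell$ if $S$ has two cells in the block.
\end{itemize}
By feasibility and (\ref{ENormal}), each of these numbers is at least $f(u,1) \cdot y^\ell$. Letting $y$ tend to infinity, we obtain
$\Phi_{k,r,i} \geq f(u,1)/(k-2+2u+2v)^\ell$. Hence $\Phi_{k,r,i} \geq \Psi$, and Theorem \ref{TMain} is proved.

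\section{Explicit values}
\label{SValues}

Let us locate the maximum in (\ref{EMain}). If $m=1$, then $a=c=0$, and it is attained at $u=v=1$, so that $\Phi_{k,k,k-1}=1/(k+2)$.
From now on let $m \geq 2$, that is, $a+c \geq 1$.

For $u \in [0,1]$, let $v(u)$ be the smallest $v$ such that $(u,v)$ is feasible. We have to maximize
\[ \varphi(u):=\frac{a+\ell u}{(k-2+2u+2v(u))^\ell}. \]
Let $u_0$ be the largest zero of $\Gamma(u,u)=a(3u-1)+cu(2u-1)$. It lies in $[1/3,1/2]$, and $\Gamma(u,u)<0$ for $0<u<u_0$.
For $u \geq u_0$ we have $v(u)=u$, and
\begin{equation} \label{ESymmetric}
  \varphi'(u) \mbox{ has the sign of } 4r-3k-2-4cu \qquad \mbox{for } u_0<u<1.
\end{equation}
For $u \leq u_0$, $v=v(u)$ is the nonnegative solution of $\Gamma(u,v)=0$.
It satisfies $u \leq v \leq 1/2$, since $\Gamma$ is increasing in $v \geq 0$ and $\Gamma(u,1/2)=au+c(u-1/2)^2 \geq 0$.
For $0<u<u_0$, implicit differentiation gives $2+2v'=(a+c+2c(v-u))/(a+cv)$, and hence
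\begin{equation} \label{EDerivative}
  \frac{\varphi'(u)}{\varphi(u)}=\frac{\ell \cdot D}{(a+\ell u)(k-2+2u+2v)(a+cv)},
\end{equation}
where $D=(k-2+2u+2v)(a+cv)-(a+\ell u)(a+c+2c(v-u))$.
Substituting $k-2=a+c+i-1$ and $\ell=c+1$, and subtracting $\Gamma(u,v)=0$, we get
\begin{equation} \label{ED}
  D=a\big(i-c(v-u)\big)+c^2(v-u)(1-2u)+c\big((i-1)v+u^2+v^2\big).
\end{equation}

If $c=0$, then $D>0$ and $u_0=1/3$, and $\varphi$ is monotone on $[1/3,1]$.
So $\Phi_{k,r,r-1}=\max\{\varphi(1),\varphi(1/3)\}$, which is the formula (\ref{ECodegree}) from \cite{LiuMaWangZhu2024}.

If $c \geq 1$, set $u_1:=(4r-3k-2)/(4c)$. The equation $\Gamma=0$ describes a circle.
The quadratic polynomial (\ref{ED}) contains the monomial $uv$, so it vanishes at no more than four points of this circle, even over $\mathbb{C}$.
Consequently, the maximum is attained at one of these points or at some $u \in \{0,u_0,u_1,1\}$.
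As all coefficients are rational, $\Phi_{k,r,i}$ is algebraic of degree at most $4$.

\begin{theorem}
  \label{TValues}
  Let $k \geq r \geq i+2 \geq 3$.
  \begin{itemize}
    \item[\rm (i)] If $r \leq 3i+1$ or $k=r$, then, with $u:=\min\{1,\max\{u_0,u_1\}\}$,
      \[ \Phi_{k,r,i}=\frac{1}{\ell}\binom{m-1}{\ell-1}\frac{a+\ell u}{(k-2+4u)^\ell}. \]
    \item[\rm (ii)] Let $k$ be sufficiently large in terms of $r$. If $r \leq 5i$, then the formula in {\rm (i)} holds with $u=u_0$.
      If $r \geq 5i+2$, then the maximum in {\rm (\ref{EMain})} is attained only at $u=0$, and, with $v:=(\sqrt{a^2+ac}-a)/c$,
      \[ \Phi_{k,r,i}=\binom{m-1}{\ell}\frac{1}{(k-2+2v)^\ell}. \]
    \item[\rm (iii)] If $(k,r,i)=(3a+2,2a+2,1)$ and $a$ is sufficiently large, then the maximum in {\rm (\ref{EMain})} is attained only at pairs with $0<u<v$.
  \end{itemize}
\end{theorem}

{\bf Proof.}
In (i) we have $c \leq 2i$ or $a=0$. Since $0 \leq u \leq v \leq 1/2$, all three summands in (\ref{ED}) are nonnegative.
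So $\varphi$ is nondecreasing on $[0,u_0]$, and the statement follows from (\ref{ESymmetric}).

In (ii) and (iii) we have $4r-3k-2<0$. By (\ref{ESymmetric}), all maximizers of $\varphi$ lie in $[0,u_0]$.
The following estimates refer to $a \to \infty$ and are uniform on this interval.

For (ii), fix $r$ and $i$. Then $u_0 \to 1/3$. With $\sigma:=u^2+v^2-u$, the equation $\Gamma=0$ reads $u+2v-1=-c\sigma/a$. Hence
$v=(1-u)/2+O(1/a)$, $\sigma=(5u^2-6u+1)/4+O(1/a)$, and $k-2+2u+2v=a+(r-1)+u-c\sigma/a$. Expanding the logarithm, we find
\[ \frac{1}{\ell}\log\big(a^{\ell-1}\varphi(u)\big)=-\frac{r-1}{a}+\frac{(r-1)^2/2+\psi(u)}{a^2}+O(a^{-3}), \]
where $\psi(u):=(r-1)u+c(3u^2-6u+1)/4$. The function $\psi$ is strictly convex, and $\psi(1/3)-\psi(0)=(5i+1-r)/12$.
So the maximizers of $\varphi$ tend to $1/3$ if $r \leq 5i$, and to $0$ if $r \geq 5i+2$.
By (\ref{ED}), $D/a=i-c(1-3u)/2+O(1/a)$. For large $a$, this is positive in a fixed neighborhood of $1/3$,
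and if $r \geq 5i+2$ it is negative in a fixed neighborhood of $0$.
Thus the only maximizer is $u_0$ in the first case and $0$ in the second. Solving $\Gamma(0,v)=0$ gives the stated value of $v$.

In (iii) we have $c=2a$, so that $u_0$ and the function $v(u)$ do not depend on $a$. By (\ref{EDerivative}) and (\ref{ED}),
\[ \frac{\varphi'(u)}{\varphi(u)}=\frac{4(v-u)(1-4u)}{3(1+2u)(1+2v)}+O(1/a). \]
As $v(u)>u$ for $u<u_0$, the function $\log(\varphi(u)/\varphi(0))$ converges uniformly to a function whose only maximizer is $1/4$.
So the maximizers of $\varphi$ tend to $1/4$, and eventually lie strictly between $0$ and $u_0$.
\hspace*{\fill}$\Box$

\medskip

Part (i) covers all previously open cases with $r \leq 4$. For $3$-graphs it gives
\[ \Phi_{k,3,1}=\frac{(k-2)(k-3+2u_0)}{2(k-2+4u_0)^2}, \qquad u_0=\frac{10-3k+\sqrt{9k^2-52k+76}}{4}, \]
which is $1/18$ for $k=3$ and $\sqrt{3}/12$ for $k=4$. The upper bound from \cite{LiuMaWangZhu2024} mentioned in the introduction
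is $4/49$ and $49/300$, respectively.
For $k$-partite $k$-graphs we have $u_0=1/2$, and, with $\ell=k-i$,
\[ \Phi_{k,k,i}=
   \begin{cases}
     \dfrac{1}{2k^\ell} & \mbox{if } i \leq k/2, \\[2ex]
     \dfrac{(\ell-1)^{\ell-1}}{4\,\ell^\ell\,(k-2)^{\ell-1}} & \mbox{if } k/2 \leq i \leq (3k-2)/4, \\[2ex]
     \dfrac{1}{(k+2)^\ell} & \mbox{if } i \geq (3k-2)/4.
   \end{cases} \]
The last line is due to \cite{LiuMaWangZhu2024}.

\section{Open questions}
\label{SOpen}

The bound $\delta_i^+(H) \leq \Phi_{k,r,i} \cdot n^\ell$ from Section \ref{SSufficiency} holds for every $n$,
and the examples from Section \ref{SNecessity} miss it by $O(n^{\ell-1})$. We have not determined this lower order term.
The {\sc Tur\'an} type theorem in \cite{Kriesell2015} suggests that it depends on arithmetic properties of $n$.

\begin{problem}
  For large $n$, find the exact maximum of $\delta_i^+(H)$ over all ambiguously $k$-colorable $r$-graphs on $n$ vertices without isolated vertices,
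  and describe the extremal $r$-graphs.
\end{problem}

One may also ask which degree forces the number of colorings below a given bound.
Here $d$ colorings lead to a $d$-dimensional array, as in the last section of \cite{Kriesell2015}.
Our argument does not carry over directly: The proof of Lemma \ref{LLine} relies on real zeros,
and the theorem of {\sc Heilmann} and {\sc Lieb} concerns matchings in graphs only.

\begin{problem}
  For $d \geq 3$, determine the supremum of $\delta_i^+(H)/|V(H)|^{r-i}$ over all $r$-graphs $H$ without isolated vertices
  which have at least $d$ distinct $k$-colorings.
\end{problem}

\end{document}
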